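# Negative mass for Ricci-flat compactifications without parallel spinors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a closed Ricci-flat spin manifold of dimension at most six, which is flat or covered by the product of a K3 surface and a Euclidean space, satisfies the Kaluza–Klein positive mass theorem if and only if it has a parallel spinor.

## 1. Introduction

Let $(X^k,g_X)$ be a closed connected Ricci-flat manifold with a fixed spin structure, and let $n\ge3$. An *initial data set over $X$* is a complete connected spin manifold $(M^{n+k},g)$ with nonnegative integrable scalar curvature and the following end. Outside a compact set, $M$ is identified as a spin manifold with $(\mathbb R^n\setminus\text{ball})\times X$, and
$$\nabla^j(g-dx^2-g_X)=O(r^{-\tau-j}),\qquad j=0,1,2,\quad \tau>\tfrac{n-2}{2}.$$
Its *mass* is
$$m(g)=\lim_{r\to\infty}\frac1{4\,\mathrm{vol}(S^{n-1})\,\mathrm{vol}(X)}\int_{S_r\times X}(\operatorname{div}g-d\operatorname{tr}g)(\partial_r),$$
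where the operators are those of the product metric.

Dai [D] extended Witten's spinor argument to this setting: if $X$ has a nonzero parallel spinor, then $m(g)\ge0$ (see [DWW, Theorem 4.1] for this formulation). The spin structure is essential. The circle with its bounding spin structure decays through Witten's bubble [W], and it carries initial data of arbitrarily negative mass ([BP], [BH]).

Acharya [A] conjectured that every stable Ricci-flat compactification is supersymmetric. His non-perturbative notion of stability asks that the product have the least energy among spaces asymptotic to it. In this sense the conjecture predicts a converse of Dai's theorem. He found generalized Witten bubbles for 26 of the 27 classes of flat spin 3-manifolds without parallel spinors. García Etxebarria, Montero, Sousa and Valenzuela [GMSV] treated the last class, and observed that the quotient bubbles of [A] have orbifold singularities. We know of no result covering all flat manifolds of any dimension $k\ge4$.

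We establish the converse, with smooth vacuum data, in the following cases.

1. If $X$ is flat, $k\le6$, and $X$ has no nonzero parallel spinor, then for every $n\ge3$ there are scalar-flat initial data sets over $X$ of arbitrarily negative mass.
2. The same holds if $X$ has no nonzero parallel spinor and its universal cover is $K3\times\mathbb R$ or $K3\times\mathbb R^2$.
3. Consequently, let $k\le6$, let $\pi_1(X)$ be infinite, and suppose that the universal cover of $X$ has a nonzero parallel spinor. Then the infimum of the mass is $0$ if $X$ has a nonzero parallel spinor, and $-\infty$ otherwise.

To our knowledge, statement 3 covers every known closed Ricci-flat spin manifold of dimension at most six with infinite fundamental group. We do not settle the whole conjecture. Dimensions above six, finite quotients of simply connected Calabi–Yau threefolds, and possible metrics of generic holonomy are not treated. Our statements concern the energy, and we construct no instantons.

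The proof rests on two facts. The existence of negative mass is unchanged by Ricci-flat deformations of $X$. In dimension at most six, the classification of the manifolds in question always supplies deformations that lead to a short closed geodesic whose holonomy fixes no spinor.

## 2. Ricci-flat manifolds with infinite fundamental group

We collect the structure results that will be used.

**Theorem 1** ([CG], [Wa]). *The universal cover of a closed Ricci-flat manifold is $Y\times\mathbb R^j$, with $Y$ closed and simply connected. If it has a nonzero parallel spinor and $\dim Y\le5$, then $Y$ is a point or a K3 surface with a hyperkähler metric.*

Let $X=V/\pi$ be flat, where $V=\mathbb R^k$, and let $\Gamma$ be its holonomy group. The translation lattice of $\pi$ gives $V$ a rational structure.

**Theorem 2** ([HSz]). *If $k\ge2$, the representation of $\Gamma$ on $V$ is reducible over $\mathbb Q$.*

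**Theorem 3** ([HiS]). *If $\Gamma$ has a nontrivial cyclic Sylow subgroup with a normal complement, then $\Gamma$ fixes a nonzero vector.*

Theorem 3 also applies to every subgroup of $\Gamma$, by passing to a finite cover. For standard facts on K3 surfaces we refer to [Hu]. We need two further results.

**Theorem 4** ([N]). *K3 surfaces with a symplectic involution form one equivariant deformation class, up to complex conjugation. A K3 surface with a non-symplectic automorphism of finite order is projective.*

**Theorem 5** ([T], [GTZ, Section 4]). *Let $\phi:Y\to\mathbb P^1$ be a projective elliptic K3 surface. Let $\omega$ be a Kähler form in an ample class and $\omega_0$ a Kähler form on $\mathbb P^1$. Let $\omega_t$, $0<t\le1$, be the Ricci-flat Kähler form cohomologous to $\phi^*\omega_0+t\omega$. On each compact set disjoint from the singular fibres,*
$$C^{-1}(\phi^*\omega_0+t\omega)\le\omega_t\le C(\phi^*\omega_0+t\omega),$$
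*with $C$ independent of $t$.*

## 3. Spinors on quotients

A spin structure on a quotient of a simply connected spin manifold is a lift of the deck group to the spin structure of the cover. Spinor fields on the quotient are the invariant fields on the cover (see, for example, [Ba, Section 4]). For a flat manifold the lift is a homomorphism $\varepsilon:\pi\to\mathrm{Spin}(k)$, and the parallel spinors are the vectors of the spinor module $\Delta_k$ fixed by $\varepsilon(\pi)$.

The property of fixing a nonzero spinor is unaffected by the inclusions $\mathrm{Spin}(d)\subset\mathrm{Spin}(k)$. We put $\mathrm{Spin}(0)=\{\pm1\}$. From now on, fixed and parallel spinors are understood to be nonzero.

**Proposition 1.**

1. *A finite group $G\subset\mathrm{Spin}(6)$ that fixes no spinor contains an element that fixes no spinor.*
2. *Let a group $G$ act on a vector space, and let $e$ be an invertible operator with $ae=\chi(a)ea$ for a character $\chi:G\to\{\pm1\}$. If $\ker\chi$ fixes a nonzero vector, so does $G$.*
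3. *If $a\in\mathrm{Spin}(2\nu)$, $\nu\le2$, fixes no spinor, then $a$ is conjugate to*
$$-\exp\Big(\pi\sum_{j=1}^{\nu}t_je_{2j-1}e_{2j}\Big)\qquad\text{with}\quad\sum|t_j|<1.\tag{1}$$

*Proof.* 1. We use the averaging argument of Chenevier [Ch]. On $\mathrm{Spin}(6)=SU(4)$ we have
$$\det(1-a|_{\Delta^+})=2-\operatorname{tr}(a|_{\Delta_6})+\operatorname{tr}(a|_{\mathbb R^6}).$$
The mean over $G$ is $2+\dim(\mathbb R^6)^G>0$. So some $a$ has no eigenvalue $1$ on $\Delta^+$, and hence none on its conjugate $\Delta^-$.

2. An element outside $\ker\chi$ acts as an involution on the fixed space of $\ker\chi$, and $e$ interchanges its two eigenspaces.

3. For $\nu=2$, write $-a$ as an exponential as in (1). Its eigenvalues on $\Delta_4$ are $e^{\pm i\pi(t_1+t_2)}$ and $e^{\pm i\pi(t_1-t_2)}$. None equals $-1$, so we can arrange $|t_1\pm t_2|<1$. The cases $\nu\le1$ are immediate. $\square$

## 4. General properties of bubbles

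For a compact Riemannian manifold $\Omega'$ with boundary, set
$$Q(u)=\int_{\Omega'}|\nabla u|^2+\mathrm{scal}\,u^2 .$$
We call $\Omega'$ *positive* if $Q(u)>0$ for all nonzero $u\in H^1(\Omega')$, with no boundary condition. By Rellich's theorem, $Q$ then dominates a multiple of the squared $H^1$-norm. A connected $\Omega'$ is positive if its scalar curvature is nonnegative and somewhere positive.

A *bubble* in a scalar-flat spin manifold $Z$ consists of:

- a compact connected domain $\Omega\subset Z$;
- a positive connected spin manifold $\Omega'$;
- a spin-preserving isometry between neighbourhoods of $\partial\Omega$ and $\partial\Omega'$.

We may enlarge $\Omega$ to any compact connected Lipschitz domain containing it in its interior. Attaching the same scalar-flat region to $\Omega'$ preserves positivity. We call $Z$ *unstable* if $Z\times\mathbb R^p$ contains a bubble for every $p\ge3$.

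**Proposition 2.** *Let $g_\sigma$, $0\le\sigma\le1$, be a smooth path of scalar-flat metrics on a closed connected spin manifold $X$. If $(X,g_0)$ is unstable, so is $(X,g_1)$.*

*Proof.* Fix $p$, and suppose that there is a bubble for $g_{\sigma_0}$. We may take its domain to be a cell $[0,d]^p\times X$.

Let $C=[-1,1]^p$, let $B$ be a ball containing $C$ in its interior, and put $A=B\setminus C$. Choose a smooth function $\chi:B\to[0,1]$ equal to $0$ near $C$ and to $1$ near $\partial B$. For $\rho\in d\,\mathbb N$, give $\rho B\times X$ the metric
$$dx^2+g_{\sigma(x)},\qquad\sigma(x)=\sigma_0+(\sigma_1-\sigma_0)\chi(x/\rho).$$
Each $g_\sigma$ is scalar-flat. Hence the scalar curvature is supported in $\rho A\times X$ and bounded by $c_1|\sigma_1-\sigma_0|\rho^{-2}$.

Tile $\rho C\times X$ by cells, and insert the bubble in each of them. For a function $u$ on the resulting manifold, let $E(u)$ be the sum of the forms $Q$ of the modified cells, and put $D(u)=\int_{\rho A\times X}|\nabla u|^2$. The Poincaré inequality on $A$, scaled and integrated over $X$, gives
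$$\int_{\rho A\times X}u^2\le c_2\Big(\rho^2D(u)+\rho\int_{\partial(\rho C)\times X}u^2\Big).$$
The constants $c_1,c_2$ depend only on $p$ and the path.

By the trace inequality on each cell, the boundary integral is at most $c_3E(u)$. Here $c_3$ depends on the bubble but not on $\rho$. For $\rho\ge c_3$ we obtain
$$\int_{\rho A\times X}u^2\le c_2\rho^2\big(D(u)+E(u)\big).\tag{2}$$
Therefore
$$Q(u)\ge\big(1-c_1c_2|\sigma_1-\sigma_0|\big)\big(D(u)+E(u)\big).$$
This gives a bubble for $g_{\sigma_1}$ whenever $c_1c_2|\sigma_1-\sigma_0|<1$. The step size is independent of the bubble, so finitely many steps cover the path. $\square$

We say that $(X,g)$ *degenerates to* $Z$ if there are scalar-flat metrics $g_i$ on $X$ with the following properties. Each $g_i$ is joined to $g$ by a piecewise smooth path of scalar-flat metrics. Every compact domain of $Z$ has spin-preserving embeddings into $(X,g_i)$, for large $i$, under which the metrics converge in $C^2$.

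**Proposition 3.** *If a closed manifold $X$ degenerates to an unstable manifold $Z$, then $X$ is unstable.*

*Proof.* Take a bubble in $Z\times\mathbb R^p$. In a collar of $\partial\Omega'$, interpolate with a fixed cutoff between its metric and the pullback of $g_i+dx^2$. The resulting metrics on $\Omega'$ converge in $C^2$ to the original one, so they are positive for large $i$. Now apply Proposition 2. $\square$

The connection between localized positive scalar curvature and negative mass goes back to Lohkamp [L]; see [DS] for fibred ends. We need a quantitative version.

**Proposition 4.** *If a closed Ricci-flat spin manifold $X$ is unstable, then for every $n\ge3$ there are scalar-flat initial data sets over $X$ of arbitrarily negative mass.*

*Proof.* Use the notation above with $p=n$ and $\sigma_1=\sigma_0$. Let $(M,g)$ be $\mathbb R^n\times X$ with a bubble inserted in each cell of $\rho C\times X$. Put $N=n+k$, $c_N=4(N-1)/(N-2)$, and
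$$J(u)=\int_Mc_N|\nabla u|^2+\mathrm{scal}\,u^2 .$$
Since $c_N>1$, the form $J$ dominates $E(u)$ plus the Dirichlet integral outside the cells.

Let $\mathcal H$ be the completion of $C_c^\infty(M)$ in the norm $J^{1/2}$. Then $J$ has a unique minimizer $u$ on $1+\mathcal H$, and it solves $-c_N\Delta u+\mathrm{scal}\,u=0$. The function $|u|$ is also a minimizer. So $u\ge0$, and $u>0$ by the strong maximum principle.

Hardy's inequality along the rays leaving $\rho C$ bounds $\int r^{-2}(u-1)^2$ outside the cells by a constant times $J(u)$. In particular $\int_{\rho A\times X}(u-1)^2\le c\rho^2J(u)$. Together with (2) this gives $\mathrm{vol}(\rho A\times X)\le c'\rho^2J(u)$. Thus
$$J(u)\ge c''\rho^{n-2},$$
with $c''>0$ independent of $\rho$.

On the end, $u$ is harmonic. Expanding in eigenfunctions of $X$, the nonconstant modes decay exponentially, and
$$u=1+br^{2-n}+O(r^{1-n})$$
with corresponding bounds on derivatives. Integration by parts gives
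$$J(u)=-c_N(n-2)\,b\,\mathrm{vol}(S^{n-1})\,\mathrm{vol}(X).$$
The metric $u^{4/(N-2)}g$ is complete and scalar-flat. Its mass is
$$\frac{c_N(n-2)b}{4}=-\frac{J(u)}{4\,\mathrm{vol}(S^{n-1})\,\mathrm{vol}(X)},$$
which tends to $-\infty$ as $\rho\to\infty$. $\square$

## 5. Bubbles in twisted cylinders

For $a\in\mathrm{Spin}(d)$, let $Z_a$ be the quotient of $\mathbb R\times\mathbb R^d$ by $(s,z)\mapsto(s+\ell,az)$. We give it the spin structure in which this generator lifts by $a$. The choice of $\ell>0$ only changes the scale, which does not affect instability.

Decays of such spaces through Euclidean Myers–Perry metrics [MP] were found in [DGGH]; see [BS] for two rotation planes. We use the same metrics with a variable mass function.

**Proposition 5.** *If $a\in\mathrm{Spin}(2\nu)$, $\nu\le2$, fixes no spinor, then $Z_a$ is unstable. The bubbles can be chosen with nonnegative, somewhere positive scalar curvature, and invariant under the translations in $s$ and the rotations of the $\nu$ planes.*

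*Proof.* Write $a$ in the form (1) and fix $p\ge3$. Let $\alpha_j\in(-1,1)$ be parameters. On $\mathbb R\times\mathbb C^\nu\times\mathbb R^p$ use the ellipsoidal coordinates
$$z_j=\sqrt{r^2-\alpha_j^2}\;w_j,\qquad x=ry,\qquad(w,y)\in S:=S^{2\nu+p-1},\quad r\ge1 .$$
Let $\varphi_j=\arg w_j$ and $\beta_j(r)=\alpha_j/(r^2-\alpha_j^2)$. Define
$$h_r=ds^2+\sum(r^2-\alpha_j^2)|dw_j|^2+r^2|dy|^2,\qquad\xi_r=\partial_s+\sum\beta_j\partial_{\varphi_j},$$
$$\theta=h_r(\xi_r,\cdot)=ds+\sum\alpha_j|w_j|^2d\varphi_j,\qquad\Phi=\theta(\xi_r)=1+\sum\alpha_j\beta_j|w_j|^2,$$
and put $P=r^{p-1}\prod(r^2-\alpha_j^2)$. The flat metric is $\Phi\,dr^2+h_r$, with volume density $P\Phi$. For a function $\mu(r)$, set $F=1-\mu/P$ and
$$g=\frac\Phi F\,dr^2+\frac F\Phi\,\theta^2+\Big(h_r-\frac{\theta^2}\Phi\Big).\tag{3}$$

**Scalar curvature.** We claim that
$$\mathrm{scal}_g=\frac{\mu''}{P\Phi}.\tag{4}$$
Both sides are rational in the $\alpha_j$ and the 2-jet of $\mu$. It therefore suffices to prove (4) for $\alpha_j=ib_j$ with $b_j$ real, and with $s=iv$.

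In the coordinates $T=v-r$, $z_j=(r-ib_j)w_j$, $x=ry$, the Minkowski metric is
$$\eta=-dv^2+2\kappa\,dr+\sum(r^2+b_j^2)|dw_j|^2+r^2|dy|^2,\qquad\kappa=dv+\sum b_j|w_j|^2d\varphi_j .$$
Its volume density is $P\Phi$. The field $\partial_r$ is dual to $\kappa$, and its integral curves are affinely parametrized null lines. The substitution
$$dv\mapsto dv+\frac{dr}F,\qquad d\varphi_j\mapsto d\varphi_j-\frac{b_j\,dr}{(r^2+b_j^2)F}$$
transforms $\eta+H\kappa^2$, with $H=\mu/(P\Phi)$, into (3).

For a Kerr–Schild metric with a geodesic null field, the mixed Ricci tensor is linear in $H$ ([GG], [MP]). Its trace is
$$\operatorname{div}\big(\operatorname{div}(H\partial_r)\,\partial_r\big)=(P\Phi)^{-1}\partial_r^2(P\Phi H).$$
This proves (4).

**Choice of parameters.** For $L>0$, choose $\alpha_j\in(-1,1)$ with $\beta_j(1)=t_jL$. Then
$$\frac1{1-\alpha_j^2}=|t_j|L+\frac1{1+|\alpha_j|}\le|t_j|L+1 .$$
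Since $\sum|t_j|<1$, for large $L$ we get
$$\frac{P'(1)}{P(1)}\le p-1+2\nu+2L\sum|t_j|<2L .$$
So there is a smooth convex function $\mu$ on $[1,\infty)$, vanishing for large $r$, with
$$\mu(1)=P(1),\qquad\mu'(1)=P'(1)-2LP(1)<0 .$$
Then $F(1)=0$ and $F'(1)=2L$. Also $F>0$ for $r>1$, because $P$ increases and $\mu$ does not. By (4), the scalar curvature is nonnegative and somewhere positive.

Take $\ell=2\pi/L$. The time-$\ell$ flow of $\xi_1$ translates $s$ by $\ell$ and rotates the $j$-th plane by $2\pi t_j$. It is therefore the deck transformation of $Z_a\times\mathbb R^p$. The metric $g$ descends, and it equals the flat metric for large $r$.

**Closing the circle.** Use coordinates $\tau=s$ and $\varphi_j-\beta_j(1)s$, so that $\xi_1=\partial_\tau$, and put $r=1+\varrho^2$. The last term of (3) has kernel $\xi_r=\partial_\tau+O(\varrho^2)$. Hence $g$ is the sum of
$$\frac{2\Phi|_{r=1}}L\big(d\varrho^2+L^2\varrho^2d\tau^2\big),$$
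a metric on $S$, and multiples of $\varrho^2d\varrho^2$, $\varrho^4d\tau^2$ and $\varrho^2d\tau\cdot\vartheta$, where $\vartheta$ is a 1-form on $S$. All coefficients are smooth in $\varrho^2$. Since $L\tau$ has period $2\pi$, the metric extends smoothly to $\Omega'=D^2\times S$. This manifold replaces a solid ellipsoid bundle $\Omega$ in $Z_a\times\mathbb R^p$.

The manifold $\Omega'$ has a unique spin structure. The time-$\ell$ flow of $\xi_1$ is a full rotation of $D^2$, so its lift acts on spinors by $-1$. By (1), it also acts by $-1$ on $Z_a\times\mathbb R^p$. An orbit of this flow generates the fundamental group of the boundary, so the two spin structures agree there. $\square$

**Proposition 6.** *Let $Z=(\mathbb R^j\times\mathbb C)/\Lambda$, where a lattice $\Lambda\subset\mathbb R^j$ acts by translations on $\mathbb R^j$ and by rotations on $\mathbb C$. If the lift $\varepsilon:\Lambda\to\mathrm{Spin}(2)$ defining the spin structure is nontrivial, then $Z$ is unstable.*

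*Proof.* Some basis element of $\Lambda$ has a lift $a\ne1$, and such an element of $\mathrm{Spin}(2)$ fixes no spinor. We have
$$Z=(\mathbb R^{j-1}\times Z_a)/\mathbb Z^{j-1}.$$
The group acts on $\mathbb R^{j-1}$ as a lattice, and on $Z_a$ by the symmetries listed in Proposition 5.

Insert the invariant bubble in each fibre. The lifts of these symmetries to spinors extend uniquely from the boundary to the simply connected manifold $\Omega'$. Thus $(\mathbb R^{j-1}\times\Omega')/\mathbb Z^{j-1}$ is a bubble. $\square$

## 6. Negative mass over flat manifolds

Let $X=V/\pi$ be a closed flat spin manifold, and let $W\subset V$ be a rational $\Gamma$-invariant subspace. Then $\pi$ acts on the affine space $V/W$ through a crystallographic group. Denote the kernel of this action by $\pi_W$, and the stabilizer of an affine subspace $A$ parallel to $W$ by $\pi_A$.

Stretching the metric along $W^\perp$ gives a path of flat metrics on $X$. It turns a fixed tubular neighbourhood of $A/\pi_A$ into arbitrarily wide tubes. Hence
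$$X\ \text{degenerates to}\ V/\pi_A.\tag{5}$$
For generic $A$, this limit is the product of a Euclidean space and the closed flat spin manifold $X_W=W/\pi_W$.

We show by induction on $k\le6$ that $X$ is unstable if it has no parallel spinor. For $k=1$ we have $X=Z_{-1}$, and Proposition 5 applies. Let $k\ge2$. By (5), Proposition 3 and the induction hypothesis, we may assume:

$(*)$ *$X_W$ has a parallel spinor for every proper nonzero rational invariant subspace $W$.*

The stabilizer of a spinor in $\mathrm{Spin}(5)=Sp(2)$ is one factor of $\mathrm{Spin}(4)=Sp(1)\times Sp(1)$, for some splitting $\mathbb R^5=\mathbb R\oplus\mathbb R^4$. Its nontrivial elements fix no nonzero vector of $\mathbb R^4$. On the other hand, $\pi_W$ acts freely on $W$, so the linear part of each of its elements fixes a nonzero vector of $W$. Therefore $(*)$ implies
$$\varepsilon(\pi_W)=1\qquad\text{if }\dim W\le4.\tag{6}$$

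**Case 1: there is an invariant rational line $L$.** If $V^\Gamma\ne0$, choose $L\subset V^\Gamma$. Let $\Gamma^+$ and $\pi^+$ be the subgroups whose linear action on $L$ is trivial.

Apply Proposition 1.2 with $e$ the Clifford multiplication by a unit vector of $L$. It shows that $\varepsilon(\pi^+)$ fixes no spinor. By Proposition 1.1, there is $\gamma\in\pi^+$ such that $\varepsilon(\gamma)$ fixes no spinor.

Let $V_1$ be the fixed space of $\Gamma^+$, and put $V_2=V_1^\perp$. Both spaces are rational. By the choice of $L$, the group $\Gamma$ acts on $V_1$ by scalars. The element $\gamma$ acts on $V/V_2$ by a rational translation. If $\dim V_1\ge2$, choose a rational hyperplane $W\supset V_2$ containing this translation. It is invariant and $\gamma\in\pi_W$, contrary to $(*)$.

Hence $V_1=L$. With $W=V_2$, the quotient $\pi^+/\pi_W$ is infinite cyclic. Let $f\in\pi^+$ represent a generator, and put $H=\varepsilon(\pi_W)$.

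Suppose that $H\ne1$. Then $\dim W=5$ and $W=U\oplus\mathbb R^4$, where $U$ is the fixed line of $H$ and $H$ lies in one factor of $\mathrm{Spin}(4)$. The linear part of $f$ preserves this splitting. It cannot act trivially on $U$, since $V_1=L$. So it acts by $-1$ on $U$ and reverses the orientation of $\mathbb R^4$. Conjugation by $\varepsilon(f)$ then exchanges the two factors of $\mathrm{Spin}(4)$. This is impossible, because it normalizes $H$.

Thus $H=1$, and $a=\varepsilon(f)$ generates $\varepsilon(\pi^+)$. In particular, $a$ fixes no spinor and no nonzero vector of $W$. As it preserves the orientation, $\dim W$ is even, hence at most four.

The map $f$ has a fixed point in $V/L$, so it preserves a line $A$ parallel to $L$. The group $\pi_A$ acts freely on $A$, hence by translations. It therefore lies in $\pi^+$ and meets $\pi_W$ trivially. Consequently $\pi_A=\langle f\rangle$ and $V/\pi_A=Z_a$. By (5) and Propositions 3 and 5, $X$ is unstable.

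**Case 2: there is no invariant rational line.** We show that this contradicts $(*)$. By Theorem 2, either $V$ has an irreducible quotient of dimension two, or it is the sum of two irreducible summands of dimension three.

We recall that the irreducible finite subgroups of $GL_3(\mathbb Q)$ are the five cubic groups. Each has a normal 2-subgroup with quotient $\mathbb Z_3$ or $S_3$, and none has a normal Sylow 3-subgroup.

*(a) There is a two-dimensional quotient $V/W$.* Then $2\le\dim W\le4$. By (6), $\Gamma$ is a quotient of the plane crystallographic group $\Pi=\pi/\pi_W$. The point group of $\Pi$ is irreducible over $\mathbb Q$, so it contains a rotation of order three or four. Hence $\Pi$ has a normal subgroup $\Pi_0$ of type $p3$ or $p4$ whose quotient is an elementary abelian 2-group.

Let $\Gamma_0$ be the image of $\Pi_0$ in $\Gamma$. Its fixed space is a sum of invariant rational lines, so $V^{\Gamma_0}=0$.

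The group $\Pi_0$ is generated by two rotations whose product is again a rotation about a point. An element of $\pi$ lying over a rotation preserves an affine subspace parallel to $W$ and has no fixed point on it. So $\Gamma_0$ acts on $W$ through generators $r_1,r_2\in SO(W)$ such that each of $r_1$, $r_2$ and $r_1r_2$ fixes a nonzero vector.

Suppose that $\dim W$ is even. The images of $r_1-1$ and $r_2-1$ have dimension at most $\dim W-2$, and they span $W$ because $W^{\Gamma_0}=0$. Hence $\dim W=4$ and the images are complementary. If $r_1r_2v=v$, then
$$(r_2-1)v=(r_1^{-1}-1)v,$$
so both sides vanish and $v=0$. This is a contradiction.

Suppose that $\dim W=3$. Then $\Gamma$ acts on $W$ as a cubic group. The image $K\subset\Gamma$ of the translations of $\Pi$ is abelian and normal, and it acts faithfully on $W$. It is therefore a 2-group. Since $3$ divides $|\Gamma|$, the group $\Pi_0$ has type $p3$, and $\Gamma_0=K\rtimes\mathbb Z_3$. This contradicts Theorem 3.

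*(b) There are two irreducible summands of dimension three.* Then $\Gamma$ has a normal 2-subgroup $K$ with $\Gamma/K\subset S_3\times S_3$. This quotient has a normal Sylow 3-subgroup, so it does not map onto a cubic group. Hence $K$ acts nontrivially on both summands, and $V^K=0$. Adjoining an element of order three to $K$ again contradicts Theorem 3.

This completes the induction. With Proposition 4 we obtain the first main result.

**Proposition 7.** *A closed flat spin manifold $X$ of dimension $1\le k\le6$ without parallel spinors is unstable. For every $n\ge3$ there are scalar-flat initial data sets over $X$ of arbitrarily negative mass.*

## 7. Negative mass over quotients of $K3\times\mathbb R^j$

Let $Y$ be a K3 surface with a hyperkähler metric. Its isometry group is finite, and it preserves the orientation because the signature is nonzero. The parallel spinors form a two-dimensional space and trivialize $S^+$.

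An isometry $f$, together with a lift to spinors, acts on this space with eigenvalues $\lambda^{\pm1}$. An eigenline determines a complex structure for which $f$ is holomorphic. We label the eigenvalues so that $f$ multiplies the holomorphic 2-form by $\lambda^2$. At a fixed point $y$ we then have $df_y=\lambda b$, where $b\in SU(2)$ is the action on $S^-_y$.

Suppose that $\lambda\ne1$ and that $df_y=\lambda\cdot\mathrm{id}$ at every fixed point. The holomorphic Lefschetz formula gives the number of fixed points as
$$N=(1+\lambda^{-2})(1-\lambda)^2=c(c-2),\qquad c=\lambda+\lambda^{-1}.\tag{7}$$
The same formula shows that any isometry without fixed points has $\lambda^2=-1$.

Let $Y_f$ be the mapping torus of $f$, with the spin structure defined by the lift. It has no parallel spinor exactly when $\lambda\ne1$.

**Proposition 8.** *If $\lambda\ne1$, then $Y_f$ is unstable, or one of the following holds.*

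- *(a) $\lambda=-1$, and $f$ is a symplectic involution.*
- *(b) $\lambda$ and $f$ have order three, and $f$ has exactly three fixed points, each with differential $\lambda\cdot\mathrm{id}$.*
- *(c) $\lambda=\pm i$, the map $f$ has order four and no fixed points, and $f^2$ has eight fixed points.*

*Proof.* Let $y$ have exact period $e$ under $f$. Scale up the metric of $Y$ and keep the length of the circle fixed. Then $Y_f$ degenerates to $Z_a$, where $a\in\mathrm{Spin}(T_yY)$ is the lift of $f^e$ at $y$. By Propositions 3 and 5, we may assume that every such $a$ fixes a spinor. This means that $\lambda^e=1$ or $d(f^e)_y=\lambda^e\cdot\mathrm{id}$.

The exact period of a fixed point of a power $f^d$ divides $d$. Hence, whenever $\lambda^d\ne1$, every fixed point of $f^d$ has differential $\lambda^d\cdot\mathrm{id}$, and (7) applies to $f^d$.

For $d=1$ we obtain $c=1-\sqrt{N+1}$, because $c<2$. If this number were irrational, its Galois conjugate would exceed $2$. That is impossible, since $\lambda$ is a root of unity. Thus $c=-2$, $-1$ or $0$, and correspondingly $N=8$, $3$ or $0$.

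An isometry is determined by its differential at a fixed point. This gives the order of $f$ in the first two cases. In the last case, apply (7) and the same observation to $f^2$. $\square$

In the three remaining cases we obtain the degeneration from an elliptic fibration.

**Proposition 9.** *In each case (a)–(c), the pair $(Y,f)$ can be deformed equivariantly, up to complex conjugation, to a projective pair with an $f$-invariant elliptic fibration and a smooth fibre $E$ having the following property. If $e\ge1$ is minimal with $f^e(E)=E$, then $f^e$ acts on $E$ by a translation, and $\lambda^e\ne1$.*

*Proof.* In case (a), use Theorem 4 to deform to a general surface
$$y^2=x\big(x^2+a_4(w)x+a_8(w)\big),\qquad\deg a_i=i,$$
with the involution given by translation by the section $(0,0)$ (see [vGS]). Any smooth fibre will do, with $e=1$.

In case (b), we first make a small equivariant deformation. By the local Torelli theorem, its period can be any nearby line in the $\lambda^2$-eigenspace of $H^2(Y,\mathbb C)$; this eigenspace is isotropic. An integral class that is not invariant pairs nontrivially with the eigenspace. For a very general deformation, therefore, every class in the Néron–Severi group is invariant.

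In cases (b) and (c), the surface is projective by Theorem 4. The invariant sublattice of $H^2(Y,\mathbb Z)$ is algebraic and contains an ample class $h$. By the topological Lefschetz formula, its rank is $(22+1+1)/3=8$ in case (b) and $(22-2+6-2)/4=6$ in case (c). It is indefinite, so Meyer's theorem provides nonzero isotropic vectors. Choose an invariant isotropic class $D$ with $D\cdot h>0$ minimal.

We show that $D$ is nef, by the reflection argument of [OS]. Otherwise $D\cdot C<0$ for a $(-2)$-curve $C$. Let $\bar C$ be the sum of the curves in its orbit. Since $D\cdot\bar C<0<h\cdot\bar C$, the Hodge index theorem gives $\bar C^2<0$. Hence $C\cdot\bar C\in\{-1,-2\}$. The reflection of $D$ in $\bar C$ is
$$D-2\,\frac{D\cdot C}{C\cdot\bar C}\,\bar C .$$
This class is integral, invariant and isotropic, and it has smaller positive degree. That contradicts the choice of $D$. So $D$ is primitive and nef, and it defines an invariant elliptic fibration.

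*Case (c).* Choose a coordinate $w$ on the base in which $f$ acts by $w\mapsto\eta w$. Let $E_0$ be the fibre over $0$. The equivariant line bundle $\mathcal O(E_0)$ has sections $1$ and $1/w$, and no higher cohomology. Since $f$ has no fixed points, the holomorphic Lefschetz formula gives $1+\eta^{-1}=0$. Thus $f^2$ preserves every fibre. It has only finitely many fixed points, so it translates a general fibre $E$. Here $e=2$ and $\lambda^e=-1$.

*Case (b).* There is no invariant smooth or nodal rational curve. Indeed, $f$ would act on its normalization with two fixed points and mutually inverse multipliers, both equal to $\lambda$.

There is also no invariant curve with an ordinary cusp. In coordinates at the cusp in which $f$ is multiplication by $\lambda$, the exponents $2$ and $3$ both occur in a parametrization of the curve. The multiplier $\eta$ on the normalization would then satisfy $\eta^2=\eta^3=\lambda$.

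Every $(-2)$-curve would be invariant, because its class is. So there are no such curves, and all invariant fibres are smooth.

The map $f$ acts nontrivially on the base. Otherwise it would multiply the holomorphic 1-form of every smooth fibre by $\lambda^2\ne1$, and so have infinitely many fixed points. There are therefore exactly two invariant fibres. On each of them $f$ has either no fixed points or three. The total is three, so $f$ translates one of these fibres. Here $e=1$. $\square$

**Proposition 10.** *If $\lambda\ne1$, then $Y_f$ is unstable.*

*Proof.* Along an equivariant deformation of $Y$, choose invariant Kähler classes smoothly. Yau's theorem gives a path of $f$-invariant Ricci-flat metrics, and hence a path of Ricci-flat metrics on $Y_f$. The eigenvalues $\lambda^{\pm1}$ stay constant, since the lift has finite order. By Propositions 2, 8 and 9, we may therefore assume that $Y$ has a fibration as in Proposition 9.

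Choose $\omega$ and $\omega_0$ in Theorem 5 to be invariant. Equip $Y_f$ with the metric $t^{-1}g_t+ds^2$, where $g_t$ is the metric of $\omega_t$ and the length $\ell$ of the circle is fixed.

Over a small disc with coordinate $w$, centred at $E$, the fibration is the quotient of the disc times $\mathbb C_z$ by $\mathbb Z+\mathbb Z\tau(w)$. We choose $w$ so that $f^e$ acts on the base by $w\mapsto\eta w$. Substitute $w=\sqrt t\,w'$.

By Theorem 5, on each compact subset of $\mathbb C^2_{(w',z)}$ the Ricci-flat Kähler metrics $t^{-1}g_t$ are uniformly equivalent to the Euclidean metric for small $t$. The constant is independent of the subset. The interior estimates for such metrics [SW] give a smoothly convergent subsequence. They also bound the first derivatives of the limit by $C/R$, using balls of arbitrarily large radius $R$. So the limit has constant coefficients.

The deck transformations of this neighbourhood in $Y_f$ converge to the translations $z\mapsto z+1$ and $z\mapsto z+\tau(0)$, and to
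$$\gamma:(w',z,s)\mapsto(\eta w',\,z+z_0,\,s+e\ell).$$
They translate the real 3-space $\{w'=0\}$ and rotate its orthogonal complement. Passing to a further subsequence fixes the induced spin structure. Thus $Y_f$ degenerates to a manifold $(\mathbb R^3\times\mathbb C)/\Lambda$ as in Proposition 6.

A unit parallel eigenspinor of $Y$ subconverges to a constant spinor, on which $\gamma$ acts by $\lambda^{\pm e}\ne1$. Hence $\varepsilon(\gamma)\ne1$, and Propositions 3 and 6 finish the proof. $\square$

Now let $X=(Y\times\mathbb R^j)/\pi$, with $j=1$ or $2$, be a closed spin manifold without parallel spinors. The kernel of the action of $\pi$ on $\mathbb R^j$ acts freely on $Y$, with a spin quotient. The signature of $Y$ is $-16$, so Rokhlin's theorem shows that this kernel is trivial. Thus $\pi$ is an orientation-preserving crystallographic group of $\mathbb R^j$.

If $j=1$, then $X$ is a mapping torus with $\lambda\ne1$, and Proposition 10 applies.

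If $j=2$, the stabilizer of a point of $\mathbb R^2$ acts freely on $Y$. A nontrivial element of it has $\lambda^2=-1$. Its square then has a fixed point on $Y$, and so is trivial. Hence $\pi$ acts on $\mathbb R^2$ with linear parts $\pm1$.

Apply Proposition 1.2 to the parallel spinors of $Y\times\mathbb R^2$, with $e$ the Clifford multiplication by a unit vector of $\mathbb R^2$. It shows that the translation subgroup $\mathbb Z^2\subset\pi$ fixes no parallel spinor. So some basis element $f$ of this subgroup has $\lambda\ne1$. Stretch $\mathbb R^2$ perpendicularly to its translation vector. At a generic point, $X$ degenerates to $Y_f\times\mathbb R$, and is therefore unstable.

Together with Theorem 1, Propositions 4 and 7, and Dai's theorem, this proves the remaining statements of the introduction.

**Proposition 11.** *Let $X$ be a closed connected Ricci-flat spin manifold of dimension at most six. Suppose that $\pi_1(X)$ is infinite and that the universal cover has a parallel spinor. For each $n\ge3$ the following are equivalent:*

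1. *$X$ has a parallel spinor for its given spin structure.*
2. *Every initial data set over $X$ has nonnegative mass.*
3. *The mass of scalar-flat initial data sets over $X$ is bounded below.*
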